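\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\T{\mathsf{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}
\def\bphi{\bm{\varphi}}
\def\va{\mathbf{a}}
\def\vh{\mathbf{h}}
\def\vu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\vw{\mathbf{w}}
\def\vx{\mathbf{x}}
\def\vy{\mathbf{y}}
\def\vz{\mathbf{z}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Metric bounds of Weyl sums]{A short proof of metric bounds of Weyl sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Shparlinski used Wooley's mean value theorem to bound Weyl sums for almost all values of some coefficients, uniformly in the others. We derive their main theorem from the same input in under a page. One convergent series gives an integrable majorant for the sums of all lengths, and Parseval's identity and Fubini's theorem do the rest. Their assumption that one of the polynomials is linear is not needed. The same majorant also improves their bounds for orthogonal projections and for the discrepancy.
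\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Write $\e(z)=\exp(2\pi i z)$ and $\T_d=(\R/\Z)^d$, where $d\ge2$. The sums
$$
\sum_{n=1}^N\e(u_1n+\ldots+u_dn^d),\qquad \vu=(u_1,\ldots,u_d)\in\T_d,
$$
go back to Weyl~\cite{Weyl}. The known bounds for an individual $\vu$ save only a small power of $N$. On average, however, there is square root cancellation in all moments of order up to $2s$, where
$$
s=\frac{d(d+1)}2 .
$$
This is the sharp Vinogradov mean value theorem, due to Wooley~\cite{WoolCubic} for $d=3$ and to Bourgain, Demeter and Guth~\cite{BDG} for $d\ge4$.

Flaminio and Forni~\cite{FlFo} and Wooley~\cite{WoolPert} considered an intermediate problem, in which some coefficients are typical and the rest are arbitrary. We give a short proof of the bounds of Chen and Shparlinski~\cite{ChSh} for this problem.

\subsection{Set-up and previous results}
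Fix polynomials $\bphi=(\varphi_1,\ldots,\varphi_d)\in\Z[T]^d$ and complex weights $\va=(a_n)_{n=1}^\infty$ such that
\begin{equation}\label{eq:hyp}
\det\bigl(\varphi_i^{(j)}(T)\bigr)_{i,j=1}^d\not\equiv0
\qquad\text{and}\qquad |a_n|\le n^{o(1)} .
\end{equation}
This determinant is the Wronskian as defined in~\cite{WoolNest}. The definition printed in~\cite{ChSh} has the derivatives shifted by one, and Section~\ref{sec:wronsk} shows that it has to be read as in~\eqref{eq:hyp}. Put
$$
T_{\va,\bphi}(\vu;N)=\sum_{n=1}^Na_n\e\bigl(u_1\varphi_1(n)+\ldots+u_d\varphi_d(n)\bigr).
$$
For $1\le k\le d$ we write $\vu=(\vx,\vy)\in\T_k\times\T_{d-k}$ and
$$
\sigma=\sum_{j=k+1}^d\deg\varphi_j .
$$
We seek exponents $\Gamma$ such that almost all $\vx\in\T_k$ satisfy
\begin{equation}\label{eq:goal}
\sup_{\vy\in\T_{d-k}}|T_{\va,\bphi}(\vx,\vy;N)|\le N^{\Gamma+o(1)},\qquad N\to\infty .
\end{equation}

In the classical case, where $a_n=1$ and the $\varphi_j$ are $T,\ldots,T^d$ in some order, Wooley's result~\cite[Theorem~1.1]{WoolPert} and the sharp mean value theorem give~\eqref{eq:goal} with the exponent
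\begin{equation}\label{eq:W}
\frac{s+\sigma+d-k+1}{2s+d-k+1}.
\end{equation}
For general $\va$ and $\bphi$, Chen and Shparlinski~\cite[Theorem~2.1]{ChSh} obtained
\begin{equation}\label{eq:CS1}
\frac{s+\sigma+d-k}{2s+d-k}.
\end{equation}
Their main result~\cite[Theorem~2.3]{ChSh} lowers this to
\begin{equation}\label{eq:CS2}
\frac12+\frac{\sigma}{2s}
\end{equation}
provided that one of $\varphi_{k+1},\ldots,\varphi_d$ is linear. Its proof combines the mean value theorem with completion, continuity estimates, box counting and the Borel--Cantelli lemma. The exponent~\eqref{eq:CS2} is then reached as the limit of an infinite ``self-improving'' iteration.

The closest later work is that of Chen, Miao, Yuan and Zhao~\cite[Theorem~1.2]{CMYZ}. In the classical case they use a product of Dirichlet kernels to bound the $L^{2s}(\T_k)$-norm of the supremum in~\eqref{eq:goal} by $N^{1/2+\sigma/(2s)+o(1)}$, and they note that this is the exponent~\eqref{eq:CS2}. That estimate concerns one length $N$ at a time. Summing the resulting measures of exceptional sets over all $N$ would lose $1/(2s)$ in the exponent, so to reach~\eqref{eq:goal} one has to add a maximal inequality in $N$ and then a Borel--Cantelli argument. A maximal inequality of this kind, proved by dyadic decomposition and combined with smooth reproducing kernels, is used for another purpose by Hu~\cite[Sections~3 and~4]{Hu}.

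\subsection{An overview of the argument}
The proof has two steps.
\begin{itemize}
\item[(i)] We write down an integrable function $G$ on $\T_d$ such that $|T_{\va,\bphi}(\vu;N)|^{2s}\le N^{s+\eps}G(\vu)$ for all $\vu$ and all $N$ (Lemma~\ref{lem:majorant}).
\item[(ii)] As a function of $\vy$, the $s$-th power of the sum has $O(N^\sigma)$ frequencies. By Parseval's identity, the desired bound therefore holds at every $\vx$ for which $G(\vx,\cdot)$ is integrable (Section~\ref{sec:mainproof}).
\end{itemize}
None of the completion, continuity, box counting or iteration of~\cite{ChSh} is needed. Compared with the route through~\cite{CMYZ,Hu}, there are no kernels to estimate, and a single series replaces both the maximal inequality at each scale and the Borel--Cantelli argument.

The ideas behind both steps are classical. Step~(i) uses the binary decomposition of Rademacher~\cite{Rad} and Menshov~\cite{Men}, familiar in metric number theory from G\'al and Koksma~\cite{GK}, with the blocks labelled by their right endpoints as in Fenwick's binary indexed tree~\cite{Fen}. Step~(ii) is Nikolskii's inequality with its usual proof by taking powers, see~\cite{NW}. The principle of passing from a mean value to a supremum in this way underlies~\cite{CMYZ} and, earlier, the work of Moyua and Vega~\cite{MV} on the periodic Schr\"odinger equation. Our contribution is the reduction of the whole problem to one majorant.

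The only deep input is Wooley's mean value theorem, stated as Lemma~\ref{lem:MVT}. It is also quoted without proof in~\cite{ChSh}, and we claim no simplification of it. No result proved in~\cite{ChSh,CMYZ,Hu} is used.

\section{Main results}

\subsection{Coordinate-wise projections}

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:hyp} and let $1\le k\le d$. Then for almost all $\vx\in\T_k$ we have
$$
\sup_{\vy\in\T_{d-k}}|T_{\va,\bphi}(\vx,\vy;N)|\le N^{1/2+\sigma/(2s)+o(1)},\qquad N\to\infty .
$$
\end{theorem}

This is~\cite[Theorem~2.3]{ChSh} without the assumption of a linear polynomial. It also contains~\cite[Theorem~2.1]{ChSh}. Indeed, if $\sigma\le s$ then~\eqref{eq:CS2} is at most~\eqref{eq:CS1}, while if $\sigma>s$ then~\eqref{eq:CS1} exceeds $1$ and the trivial bound suffices.

The next two results are by-products and play no part in the proof of Theorem~\ref{thm:main}.

\subsection{Arbitrary orthogonal projections}
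Let $\cE_\alpha$ be the set of $\vu\in[0,1)^d$ with $|T_{\va,\bphi}(\vu;N)|\ge N^\alpha$ for infinitely many $N$. List the degrees of the $\varphi_j$ as $r_1\le\ldots\le r_d$ and put $\widetilde\sigma=r_{k+1}+\ldots+r_d$.

\begin{theorem}\label{thm:proj}
Assume~\eqref{eq:hyp}, let $1\le k\le d$ and let $\alpha>1/2+\widetilde\sigma/(2s)$. Then the orthogonal projection of $\cE_\alpha$ onto any $k$-dimensional subspace $\cV$ of $\R^d$ has $k$-dimensional Lebesgue measure zero.
\end{theorem}

The threshold in~\cite[Theorem~2.9]{ChSh} is~\eqref{eq:CS1} with $\widetilde\sigma$ in place of $\sigma$. Ours is smaller whenever $k<d$ and $\widetilde\sigma<s$.

\subsection{Uniform distribution modulo one}
For $\vu=(\vx,\vy)$, let $\xi_n$ be the fractional part of $u_1\varphi_1(n)+\ldots+u_d\varphi_d(n)$, and define the discrepancy
$$
D_{\bphi}(\vx,\vy;N)=\sup_{0\le a<b\le1}\bigl|\#\{1\le n\le N:\ \xi_n\in(a,b)\}-(b-a)N\bigr| .
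$$

\begin{theorem}\label{thm:discr}
Let $\bphi$ satisfy~\eqref{eq:hyp} and let $1\le k\le d$. Then for almost all $\vx\in\T_k$ we have
$$
\sup_{\vy\in\T_{d-k}}D_{\bphi}(\vx,\vy;N)\le N^{1/2+\sigma/(2s)+o(1)},\qquad N\to\infty .
$$
\end{theorem}

For $\sigma<s$ this improves~\cite[Theorem~2.14]{ChSh}, where the exponent is~\eqref{eq:W}. It supplies the analogue for the discrepancy asked for in~\cite[Remark~2.15]{ChSh}.

\section{Preliminaries}

\subsection{Notation and conventions}
We write $U\ll V$ or $U=O(V)$ if $|U|\le cV$ for some constant $c$. Unless stated otherwise, $c$ may depend on $\va$, $\bphi$ and $\eps$, but not on the length of a sum or on the point $\vu$. Each torus carries Lebesgue measure of total mass one. The torus $\T_0$ is a single point, so the case $k=d$, $\sigma=0$ is included. We abbreviate $T_{\va,\bphi}(\vu;N)$ to $T(\vu;N)$ and set $T(\vu;0)=0$.

\subsection{The mean value theorem}
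The following is~\cite[Theorem~1.1]{WoolNest} at the exponent $s=d(d+1)/2$.

\begin{lemma}[Wooley]\label{lem:MVT}
Let $\bphi$ satisfy~\eqref{eq:hyp}. For any $\delta>0$, any $m\ge1$ and any complex numbers $b_1,\ldots,b_m$ we have
$$
\int_{\T_d}\Bigl|\sum_{n=1}^mb_n\e\bigl(u_1\varphi_1(n)+\ldots+u_d\varphi_d(n)\bigr)\Bigr|^{2s}d\vu
\ll m^{\delta}\Bigl(\sum_{n=1}^m|b_n|^2\Bigr)^{s},
$$
where the implied constant depends only on $\bphi$ and $\delta$.
\end{lemma}

\subsection{An integrable majorant}

\begin{lemma}\label{lem:majorant}
Assume~\eqref{eq:hyp}. For every $\eps>0$ there is an integrable Borel function $G:\T_d\to[0,\infty]$ such that
$$
|T(\vu;N)|^{2s}\le N^{s+\eps}G(\vu)\qquad\text{for all }\vu\in\T_d\text{ and }N\ge1 .
$$
\end{lemma}

\begin{proof}
Put $\delta=\eps/3$. Let $\ell(m)$ be the largest power of $2$ dividing $m$, and set
$$
B_m(\vu)=T(\vu;m)-T(\vu;m-\ell(m)),\qquad
K(\vu)=\sum_{m=1}^\infty\frac{|B_m(\vu)|^{2s}}{m^{s+2\delta}} .
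$$
The sum $B_m$ has $\ell(m)$ terms, with weights of size at most $m^{o(1)}$, so Lemma~\ref{lem:MVT} gives $\int_{\T_d}|B_m|^{2s}\ll m^{\delta}\ell(m)^s$. Writing $m=2^jq$ with $q$ odd, we get
$$
\int_{\T_d}K(\vu)\,d\vu\ll\sum_{m=1}^\infty\frac{\ell(m)^s}{m^{s+\delta}}
=\sum_{j=0}^\infty\frac1{2^{j\delta}}\sum_{q\text{ odd}}\frac1{q^{s+\delta}}<\infty .
$$
The step $m\mapsto m-\ell(m)$ erases the last nonzero binary digit of $m$. Repeating it from $m=N$ expresses $T(\vu;N)$ as a sum of at most $\log_2(2N)$ blocks $B_m(\vu)$ with $m\le N$. Each of these satisfies $|B_m(\vu)|^{2s}\le N^{s+2\delta}K(\vu)$. Hence
$$
|T(\vu;N)|^{2s}\le(\log_2(2N))^{2s}N^{s+2\delta}K(\vu)\ll N^{s+\eps}K(\vu),
$$
and we take $G$ to be a constant multiple of $K$.
\end{proof}

\section{Proofs of exponential sum bounds}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
Fix $\eps>0$ and take $G$ from Lemma~\ref{lem:majorant}. Since $s$ is an integer, we can multiply out and write
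$$
T(\vx,\vy;N)^s=\sum_{\vh}c_{\vh}\,\e(\vh\cdot\vy),
$$
where the $c_{\vh}$ depend on $\vx$ and $N$, and $\vh\in\Z^{d-k}$ runs over the $O(N^\sigma)$ points of a box $h_j\ll N^{\deg\varphi_{k+j}}$, $1\le j\le d-k$. By the Cauchy--Schwarz inequality and Parseval's identity,
$$
|T(\vx,\vy;N)|^{2s}\ll N^\sigma\sum_{\vh}|c_{\vh}|^2
=N^\sigma\int_{\T_{d-k}}|T(\vx,\vz;N)|^{2s}\,d\vz .
$$
Therefore, for all $\vx$, $\vy$ and $N$,
\begin{equation}\label{eq:key}
|T(\vx,\vy;N)|^{2s}\ll N^{s+\sigma+\eps}H(\vx),\quad\text{where}\quad
H(\vx)=\int_{\T_{d-k}}G(\vx,\vz)\,d\vz .
\end{equation}
By Fubini's theorem $H$ is integrable, and so is finite for almost all $\vx$. Taking $2s$-th roots and letting $\eps$ run through $1,1/2,1/3,\ldots$ proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:proj}}
For $k=d$ this follows from Theorem~\ref{thm:main}, so let $k<d$. Here the implied constants may also depend on $\cV$. Choose $\eps>0$ with $s+\widetilde\sigma+\eps<2s\alpha$, and regard the function $G$ of Lemma~\ref{lem:majorant} as a periodic function on $\R^d$.

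Order the coordinates so that $\deg\varphi_j=r_j$. The span of the first $j$ coordinate vectors meets $\cV^\perp$ in dimension at least $j-k$. Hence $\cV^\perp$ has a basis $\vw_{k+1},\ldots,\vw_d$ in which $\vw_j$ is supported on the first $j$ coordinates. In particular, the real polynomial $\vw_j\cdot\bphi$ has degree at most $r_j$. Every point of $\R^d$ is uniquely of the form
$$
\vu(\vv,\vy)=\vv+y_1\vw_{k+1}+\ldots+y_{d-k}\vw_d,\qquad \vv\in\cV,\quad \vy\in\R^{d-k},
$$
and its projection onto $\cV$ is $\vv$.

Fix a Schwartz function $\eta$ on $\R^{d-k}$, with compactly supported Fourier transform, such that $|\eta|\ge1$ on the bounded set of those $\vy$ that arise from points of $[0,1)^d$. For each $\vv$, the Fourier transform of
$$
\vy\mapsto\eta(\vy)\,T(\vu(\vv,\vy);N)^s
$$
is supported in a box of volume $O(N^{\widetilde\sigma})$. Fourier inversion, the Cauchy--Schwarz inequality, Plancherel's identity and Lemma~\ref{lem:majorant} now give
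$$
|T(\vu(\vv,\vy);N)|^{2s}\ll N^{s+\widetilde\sigma+\eps}\int_{\R^{d-k}}|\eta(\vz)|^2G(\vu(\vv,\vz))\,d\vz
$$
whenever $\vu(\vv,\vy)\in[0,1)^d$. The integrals of $G$ over translates of a fixed bounded set are uniformly bounded, and $\eta$ decays rapidly. Thus the last integral is a locally integrable function of $\vv$, and so is finite for almost all $\vv\in\cV$. By the choice of $\eps$, no point of $\cE_\alpha$ projects to such a $\vv$. \qed

\section{Proof of the discrepancy bound}

We prove Theorem~\ref{thm:discr} by averaging over the multiples of $\vx$, as in~\cite{ChShHyb}. Take $a_n=1$. The Erd\H{o}s--Tur\'an inequality~\cite[Theorem~1.21]{DrTi} states that for every integer $L\ge1$,
$$
D_{\bphi}(\vx,\vy;N)\ll\frac NL+\sum_{g=1}^L\frac1g\,|T(g\vx,g\vy;N)| .
$$
Choosing $L=N$, and using~\eqref{eq:key} and $g^{-1}\le N^\eps g^{-1-\eps}$, we obtain
$$
\sup_{\vy\in\T_{d-k}}D_{\bphi}(\vx,\vy;N)\ll1+N^{1/2+\sigma/(2s)+2\eps}\sum_{g=1}^\infty\frac{H(g\vx)^{1/(2s)}}{g^{1+\eps}} .
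$$
The function $H^{1/(2s)}\le1+H$ is integrable, and each map $\vx\mapsto g\vx$ preserves the measure on $\T_k$. Hence the series is integrable, and so converges for almost all $\vx$. Letting $\eps$ run through $1,1/2,1/3,\ldots$ finishes the proof. \qed

\section{Comments}

\subsection{The Wronskian condition}\label{sec:wronsk}
The determinant printed in~\cite[Equation~(2.1)]{ChSh} involves the derivatives of orders $0,\ldots,d-1$. The one in~\cite[Equation~(1.1)]{WoolNest}, on which that paper relies, involves the orders $1,\ldots,d$, as in~\eqref{eq:hyp}. The first is nonzero exactly when $\varphi_1,\ldots,\varphi_d$ are linearly independent, and the second exactly when $1,\varphi_1,\ldots,\varphi_d$ are. The two conditions therefore agree when, for instance, the $\varphi_j$ have no constant terms.

With the printed definition, Theorems~2.1 and~2.3 of~\cite{ChSh} would be false. Take $\bphi=(T+1,T)$, $k=1$ and $a_n=1$. The printed determinant equals $1$, and the exponents~\eqref{eq:CS1} and~\eqref{eq:CS2} are $5/7$ and $2/3$. Yet $|T_{\va,\bphi}(x,-x;N)|=N$ for every $x$.

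\subsection{Why no iteration is needed}
In~\cite{ChSh}, a value of size $N^\alpha$ is shown to persist when $y_j$ moves by about $N^{\alpha-t-\deg\varphi_{k+j}}$, where $N^t$ is a bound already known for the partial sums. Passing from a mean value in $\vy$ to a supremum then costs $N^{\sigma+(d-k)(t-\alpha)}$, and the iteration serves to bring $t$ down to $\alpha$. The linear polynomial is needed there to absorb the linear phases created by completion. Parseval's identity costs only $N^\sigma$ from the start, and the binary decomposition creates no new phases.

\end{document}
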